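# A short proof of the classification of Weyl-invariant building sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiffi and Serventi classified the $S_n$-invariant building sets of the braid arrangement by the antichains of a poset defined by moves on Young diagrams. We give a short proof from the definitions, based on one statistic: the size of a smallest block. It includes the fact that the sets in the classification are building, which the original proof does not check. The same argument treats types $B$ and $D$. There the analogous statement needs a correction: two partial orders are required instead of one.

## 1. The theorem

Fix $n\ge2$, and let $e_1,\dots,e_n$ be the coordinate functions on $\mathbb C^n$. A *flat* is a nonzero subspace spanned by roots $e_i-e_j$. For $I\subseteq\{1,\dots,n\}$ with $|I|\ge2$, the *block* with *support* $I$ and *size* $|I|$ is the flat $\langle e_i-e_j: i,j\in I\rangle$. The blocks are the irreducible flats, and we write $\mathcal F$ for the set of all blocks.

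Every flat is uniquely a direct sum of blocks with disjoint supports, and $X\subseteq Z$ if and only if each block of $X$ lies in a block of $Z$. Thus a flat corresponds to a set partition of $\{1,\dots,n\}$, whose *classes* are these supports and the remaining singletons. The *form* of a flat is the partition of $n$ listing the sizes of its classes. Forms label the $S_n$-orbits of flats. We call a flat *composite* if it has at least two blocks.

Let $\mathcal G$ be a set of flats. The *factors* of a flat $Z$ are the maximal members of $\mathcal G$ contained in $Z$. The set $\mathcal G$ is *building* if every flat is the direct sum of its factors [DP, FK]. In that case, each member of $\mathcal G$ contained in $Z$ lies in one factor and has zero intersection with the others.

For a partition $\lambda\ne(1,\dots,1)$ of $n$, let $m(\lambda)$ be its smallest part greater than $1$. Following [GS], write $\lambda\le\mu$ if $\mu$ can be reached from $\lambda$ by a possibly empty sequence of these moves:

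* **(a)** merge a part into another part that is at least $2$;
* **(b)** merge $k$ parts equal to $1$, where $k$ is at least the current value of $m$.

Let $B\Lambda_n$ be the subposet consisting of $(n)$ and the forms of composite flats. For $S\subseteq B\Lambda_n$ put
$$\mathcal G_S=\mathcal F\cup\{Z:\ \text{the form of $Z$ is $\ge\lambda$ for some }\lambda\in S\}.$$

**Theorem 1** (Gaiffi–Serventi [GS, Theorem 4.1]). *The map $S\mapsto\mathcal G_S$ is a bijection from the nonempty antichains of $B\Lambda_n$ onto the $S_n$-invariant building sets containing $\mathcal F$.*

### Previous work

All references to [GS] are to its arXiv version. Theorem 1 is its main classification theorem. Its computations of Poincaré polynomials are a separate matter and are not treated here.

The only earlier proof we know is the original one. It shows that an invariant building set is closed under the moves, one move at a time. It uses one construction for move (a) and another for a special case of move (b), and combines them for a general move (b). An induction gives uniqueness of the antichain. That $\mathcal G_S$ is building is asserted without proof.

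A general tool for that last step is the criterion of De Concini and Procesi [DP], extended to semilattices by Backman and Danner [BD]. It says that a set of flats containing the irreducibles is building if and only if it contains the sum of any two of its members that contain a common flat. We will not need it.

### What is new

We describe the order without moves (Lemma 2), and show that a single implication characterizes the invariant building sets (Proposition 4). Theorem 1 follows by comparing the two statements. The argument about building sets involves no moves, no case distinction and no induction, and it proves both directions.

The exchange in Lemma 3 comes from [GS], where it handles the special case of move (b). Our observation is that, once it is applied to the factors of a fixed flat, no other construction is needed.

Section 2 is the complete proof of Theorem 1. Section 3 applies the same argument to types $B$ and $D$. The classifications stated for those types in [GS, Theorems 7.1 and 10.1], with proofs omitted, turn out to be false in general. We prove correct ones.

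## 2. The proof

For a flat $X$, let $m(X)$ be the smallest size of a block of $X$.

**Lemma 2.** *Two forms satisfy $\lambda\le\mu$ if and only if there are flats $X\subseteq Z$, of forms $\lambda$ and $\mu$, with $m(X)\le m(Z)$.*

*Proof.* A move merges classes and does not decrease $m$. Conversely, start from $X$ and use (b) to create each block of $Z$ that contains no block of $X$. This is allowed, because its support consists of at least $m(X)$ singletons and the move leaves $m$ unchanged. Now every block of $Z$ contains a block of the current flat, and moves (a) enlarge these to the blocks of $Z$. ∎

**Lemma 3.** *Let $\mathcal G\supseteq\mathcal F$ be an invariant building set, let $X\in\mathcal G$ be composite, and let $Z\supseteq X$ be a flat. The factor $M$ of $Z$ that contains $X$ contains every block of $Z$ of size at least $m(X)$.*

*Proof.* Suppose such a block $B$ lies in another factor. Then $B$ contains no block of $X$, so its support is disjoint from theirs. Exchange the support of a block of $X$ of size $m(X)$ with a subset of the support of $B$. The image of $X$ is a member of $\mathcal G$ contained in $Z$. It has one block in $B$ and the others in $M$, so it lies in no factor. This is a contradiction. ∎

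**Proposition 4.** *An invariant set of flats $\mathcal G\supseteq\mathcal F$ is building if and only if, for all flats $X\subseteq Z$,*
$$X\in\mathcal G\text{ composite},\quad m(X)\le m(Z)\quad\Longrightarrow\quad Z\in\mathcal G.\tag{1}$$

*Proof.* If $\mathcal G$ is building and $X,Z$ are as in (1), Lemma 3 gives $Z=M\in\mathcal G$.

Conversely, assume (1) and fix a flat $Z$. Let $M$ be the sum of those blocks of $Z$ that contain a block of some composite $X\in\mathcal G$ with $X\subseteq Z$. All these $X$ lie in $M$. If $M\ne0$, a smallest block of $M$ contains a block of one such $X$, so $m(X)\le m(M)$ and $M\in\mathcal G$. Every other member of $\mathcal G$ contained in $Z$ is a block, and so lies in a block of $Z$. Hence the factors of $Z$ are $M$ (if nonzero) and the blocks of $Z$ outside $M$. Their sum is direct and equals $Z$. ∎

*Proof of Theorem 1.* An invariant set of flats $\mathcal G\supseteq\mathcal F$ is determined by the set $U$ of elements of $B\Lambda_n$ that occur as forms of its members. Here $U$ may be any subset containing the greatest element $(n)$. By Lemma 2, condition (1) says exactly that $U$ is an upper set. Taking minimal elements is a bijection from the nonempty upper sets of a finite poset to its nonempty antichains, and the upper set generated by $S$ corresponds to $\mathcal G_S$. ∎

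In particular, the invariant building sets, ordered by inclusion, form the distributive lattice of nonempty upper sets of $B\Lambda_n$.

## 3. Types B and D

Let $W$ be the Weyl group of type $B_n$ ($n\ge2$) or $D_n$ ($n\ge4$). The roots are $\pm e_i\pm e_j$ for $i\ne j$, together with $\pm e_i$ in type $B$. Flats are again the nonzero spans of roots. We recall their standard description, in the terminology of [GS]. There are two kinds of block with support $I$ and size $|I|$:

* *weak* blocks $\langle\varepsilon_ie_i-\varepsilon_je_j:i,j\in I\rangle$, with signs $\varepsilon_i=\pm1$ and $|I|\ge2$;
* *strong* blocks $\langle e_i:i\in I\rangle$, with $|I|\ge1$ in type $B$ and $|I|\ge2$ in type $D$.

Every flat is uniquely a sum of blocks with disjoint supports, at most one of them strong. If $X\subseteq Z$, each block of $X$ lies in a block of $Z$, and a strong block lies in a strong block.

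Let $\mathcal F$ be the set of blocks. These are the irreducibles as listed in [GS, Sections 7 and 10]. In type $D$ the coordinate planes $\langle e_i,e_j\rangle$ are in fact reducible, and Proposition 7 treats the building sets that omit them.

As before, a flat is *composite* if it has at least two blocks. For composite $X$ put
$$m(X)=\text{smallest size of a weak block of }X,\qquad b(X)=\text{smallest size of a block of }X.$$

**Lemma 3 remains true, with the same proof.** We need only realize the exchange in $W$. Let $A$ be a weak block of $X$, with support $I$ and signs $\varepsilon_i$. Let $B$ be a block of size at least $|I|$ whose support is disjoint from those of the blocks of $X$. Let $\delta_j$ be the signs of $B$, chosen arbitrarily if $B$ is strong, and let $\sigma$ inject $I$ into the support of $B$. The product of the reflections in the roots $\varepsilon_ie_i-\delta_{\sigma(i)}e_{\sigma(i)}$, for $i\in I$, carries $A$ into $B$ and fixes the other blocks of $X$.

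Let $P$ be the set of $W$-orbits of composite flats. An orbit is labelled by $(r,\lambda)$, where $r$ is the size of the strong block (or $0$) and $\lambda\vdash n-r$ lists the sizes of the weak blocks, padded with ones. In type $D$, a label $(0,\lambda)$ with all parts even stands for two orbits.

For $h\in\{m,b\}$ define a partial order on $P$ by
$$\xi\le_h\zeta\iff X\subseteq Z\text{ and }h(X)\le h(Z)\text{ for some }X\in\xi,\ Z\in\zeta.$$
For $S\subseteq P$ put
$$\overline S=\{\zeta\in P:\ \xi\le_m\zeta\text{ and }\eta\le_b\zeta\text{ for some }\xi,\eta\in S\}.$$
Let $\partial S$ be the set of elements that are minimal in $S$ for at least one of the two orders. If the orders coincide, as they do in type $A$, then $S=\partial S$ says that $S$ is an antichain.

**Theorem 5.** *The map $S\mapsto\mathcal F\cup\bigcup_{\zeta\in\overline S}\zeta$ is a bijection from the subsets $S\subseteq P$ with $S=\partial S$ onto the $W$-invariant building sets containing $\mathcal F$.*

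*Proof.* Let $U\subseteq P$ and $\mathcal G=\mathcal F\cup\bigcup_{\zeta\in U}\zeta$. We claim that $\mathcal G$ is building if and only if $U=\overline U$. The latter condition says that, for composite flats $X,Y,Z$ with $X,Y\subseteq Z$,
$$X,Y\in\mathcal G,\quad m(X)\le m(Z),\quad b(Y)\le b(Z)\quad\Longrightarrow\quad Z\in\mathcal G.\tag{2}$$

Suppose $\mathcal G$ is building and $X,Y,Z$ are as in (2). The flats $X$ and $Y$ lie in the same factor $M$ of $Z$. To see this, apply Lemma 3 to whichever has the smaller $m$, and to a block of $Z$ containing a weak block of the other. By Lemma 3 applied to $X$, all weak blocks of $Z$ lie in $M$. If $Z$ has a strong block $B$, it also lies in $M$. Indeed, either $Y$ has a strong block, which lies in $B\cap M$, or $m(Y)=b(Y)\le b(Z)$ and Lemma 3 applies to $Y$. Hence $Z=M\in\mathcal G$.

Conversely, assume (2), fix any flat $Z$, and define $M$ as in the proof of Proposition 4. As there, it suffices to show that $M\in\mathcal G$ when $M\ne0$. This is clear if $M$ is a block. Otherwise a smallest weak block of $M$ contains a weak block of some composite $X\in\mathcal G$, and a smallest block of $M$ contains a block of some composite $Y\in\mathcal G$, with $X,Y\subseteq M$. Then (2) gives $M\in\mathcal G$. This proves the claim.

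For every $S\subseteq P$, the sets $\partial S\subseteq S\subseteq\overline S$ generate the same upper set in each of the two orders. They therefore have the same image under $\partial$, and the same image under the bar operation. So $S\mapsto\overline S$ and $U\mapsto\partial U$ are inverse bijections between the sets with $S=\partial S$ and the sets with $U=\overline U$. ∎

**Example 6 (one order is not enough).** In type $B_n$ or $D_n$ with $n\ge9$, the sets
$$\mathcal G_1=\mathcal F\cup\{X\text{ composite}:b(X)\ge3\},\qquad \mathcal G_2=\mathcal F\cup\{X\text{ composite}:m(X)\ge4\}$$
satisfy (2), so they are building. Choose blocks with disjoint supports: $A$ weak of size $4$, $A'$ weak of size $3$, and $Q$ strong of size $2$. Then $A+A'\in\mathcal G_1$ and $A+Q\in\mathcal G_2$.

If $\mathcal G_1\cup\mathcal G_2$ were building, these two flats would lie in the same factor of $Z=A+A'+Q$, because both contain $A$. That factor would be $Z$. But $b(Z)=2$ and $m(Z)=3$, so $Z\notin\mathcal G_1\cup\mathcal G_2$.

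Thus the invariant building sets are not closed under union. The families described in [GS, Theorems 7.1 and 10.1] are closed under union. Those statements therefore fail, and no change of the moves can repair them.

It remains to treat the building sets of type $D$ that omit a coordinate plane. These planes form one orbit, so an invariant set contains all of them or none.

**Proposition 7.** *In type $D_n$, let $\mathcal G$ be an invariant set of flats that contains no coordinate plane and contains all other blocks. Then $\mathcal G$ is building if and only if every nonempty sum of composite members of $\mathcal G$ belongs to $\mathcal G$.*

*Proof.* Suppose the condition holds, and fix a flat $Z$. Its irreducible components are its blocks, except that a coordinate plane splits into its two root lines. They all belong to $\mathcal G$. Let $M$ be the sum of the composite members of $\mathcal G$ contained in $Z$. It is spanned by roots and stable under the reflections in the roots of $Z$. Hence, with any root, it contains every root of $Z$ not orthogonal to that root, so $M$ is a sum of components. Every other member of $\mathcal G$ contained in $Z$ is irreducible, and so lies in a component. The factors of $Z$ are therefore $M$ (if nonzero) and the components outside $M$. Thus $\mathcal G$ is building.

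Conversely, let $\mathcal G$ be building. It suffices to show that any two composite members $X,Y$ contained in a flat $Z$ lie in the same factor. Let $Q$ be the strong block of $Z$ if that is a coordinate plane, and let $Q=0$ otherwise. Each of $X,Y$ has a weak block not contained in $Q$. Call these $A$ and $A'$ respectively, and assume by symmetry that the size of $A$ is at most that of $A'$. The block $B$ of $Z$ containing $A'$ belongs to $\mathcal G$, so it lies in the factor containing $Y$. If $X$ lay in another factor, moving $A$ into $B$ would give the contradiction in the proof of Lemma 3. ∎
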